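\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ns}{\nabla_{\Sigma}}
\newcommand{\ngr}{\nabla_{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hardy-Hodge Decomposition of Vector Fields on Rough Hypersurfaces: the Sharp Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a graph in $\R^{n+1}$ with Lipschitz constant $L$, $n\geq2$, every $L^p$ vector field splits uniquely into two harmonic gradients of Hardy class and a tangent divergence free field, provided that $L|p-2|<2\sqrt{p-1}$. For each $n$ and $L$ we construct a graph on which the splitting fails for all other $p$. The same range is valid on chord-arc hypersurfaces whose normal obeys the corresponding angle condition up to a small mean error. On graphs, we also find the optimal Lorentz spaces at both endpoints and the uniqueness threshold for an inverse potential problem.
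\end{abstract}

\maketitle

\section{Introduction}

By a theorem of M. Riesz, a complex function in $L^p(\R)$, $1<p<\infty$, splits into the boundary values of two functions of Hardy class, holomorphic above and below the axis. The boundedness of the Cauchy integral \cite{CMM,Da} shows that the axis may be replaced by any Lipschitz graph, and even by any chord-arc curve, with no loss in the range of $p$.

On a hypersurface $\Sigma\subset\R^{n+1}$ with $n\geq2$, harmonic gradients take the place of holomorphic functions and a third term is needed. The \emph{Hardy-Hodge decomposition} of $f\in L^p(\Sigma,\R^{n+1})$ reads
\begin{equation}\label{dec}
f=f^++f^-+f^0,
\end{equation}
where $f^\pm$ are boundary values of harmonic gradients of Hardy class on the two sides of $\Sigma$, and $f^0$ is tangent and divergence free. On a hyperplane it holds for all $1<p<\infty$. This was shown in \cite{BHLSW} for $n=2$, and for every $n$ by Baratchart, Dang and Qian \cite{BDQ}. On compact connected Lipschitz hypersurfaces, the case $p=2$ is proved by Baratchart, Gerhards and Kegeles \cite{BGK}. The preprint \cite{BDQ2} obtains a range of $p$ around $2$ on such hypersurfaces, and all $p$ when they are $C^1$.

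We ask here exactly which exponents survive when the hypersurface is rough. The answer does not depend on $n\geq 2$: the decomposition holds on every graph with Lipschitz constant at most $L$ if and only if
\begin{equation}\label{range}
\Big|1-\frac2p\Big|<\frac1{\sqrt{1+L^2}},\qquad\text{that is,}\qquad L\,|p-2|<2\sqrt{p-1}.
\end{equation}
For $L=0$ this is the range of \cite{BDQ}. In fact no graph structure is required. Theorem \ref{main} gives the same range on any chord-arc hypersurface, compact or not, whose normal stays in each ball within the angle $\arctan L$ of some direction, up to an error which is small in the mean. In particular, all $p$ are allowed on a compact chord-arc hypersurface with normal in VMO. With no condition on the normal, an interval around $2$ is still allowed.

Layer potentials reduce \eqref{dec} to a Hodge decomposition of tangent fields, as in \cite{BDQ2,BGK}. On a graph, the latter is governed by an elliptic equation with ellipticity $K=\sqrt{1+L^2}$, and \eqref{range} is the interval $2K/(K+1)<p<2K/(K-1)$. For planar equations this interval is known from quasiconformal theory \cite{AIS}; for the higher dimensional problem see \cite{IS}. We obtain it from an integral inequality (Lemma \ref{flat}) whose planar case was recently proved in \cite{A+}, where extensions to higher dimensions and to elliptic equations are announced. We claim no novelty for that inequality. We include a proof, based on an obstacle decomposition of the kind used for weak type bounds in \cite{OSS,BS}. To leave the class of graphs we adapt the decomposition of Semmes \cite{Se} to large slopes, and combine it with Lipschitz truncation \cite{AF} and the real variable method of Caffarelli, Peral and Shen \cite{CP,Sh}. For sharpness we realize singular solutions of Meyers type \cite{Me} on finely pleated cones.

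Section \ref{prelim} describes the boundary values of harmonic gradients and reduces the problem to a gradient estimate. The decomposition and its sharpness are proved in Section \ref{sHH}. Section \ref{var} treats the endpoints and the exact range on a given compact hypersurface, with convex and polyhedral surfaces as examples. Section \ref{sis} is an application to silent sources.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq2$, $1<p<\infty$ and $p'=p/(p-1)$. The norm of the Lorentz space $L^{p,r}$ is written $\|\cdot\|_{p,r}$. For a closed set $\Sigma\subset\R^{n+1}$, let $\sigma$ be the restriction to $\Sigma$ of Hausdorff measure $\mathcal H^n$. A \emph{surface ball} is a set $\Delta=\Delta(x,r)=\Sigma\cap B(x,r)$ with $x\in\Sigma$, and $\kappa\Delta=\Delta(x,\kappa r)$. We write $g_\Delta$ for the mean of $g$ on $\Delta$, put $[g]_{s,\Delta}=((|g|^s)_\Delta)^{1/s}$, and let $M$ be the uncentered maximal operator.

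We call $\Sigma$ a \emph{chord-arc hypersurface} if its complement has two components $\Omega_\pm$, both with boundary $\Sigma$, and if for some $C_\Sigma\geq1$, all $x\in\Sigma$ and all $0<r<\diam\Sigma$:
\begin{itemize}
\item[(a)] $r^n/C_\Sigma\leq\sigma(\Delta(x,r))\leq C_\Sigma r^n$;
\item[(b)] each of the sets $\Omega_\pm\cap B(x,r)$ contains a ball of radius $r/C_\Sigma$;
\item[(c)] any two points $X,Y$ of the same component are joined by a curve of length at most $C_\Sigma|X-Y|$, along which the distance to $\Sigma$ is at least $1/C_\Sigma$ times the arclength to the nearer end.
\end{itemize}
Thus $\Omega_+$ is a two-sided chord-arc domain. Examples are Lipschitz graphs, and compact connected hypersurfaces that are locally Lipschitz graphs. Constants $C$ may depend on $n$, $C_\Sigma$ and the exponents involved.

Put $V_a^\pm(x)=\{X\in\Omega_\pm:|X-x|<a\dist(X,\Sigma)\}$ and fix $a\geq(1+2C_\Sigma)^2$. For $F$ defined on $\Omega_\pm$, let $\mathcal NF(x)$ be the supremum of $|F|$ on $V_a^\pm(x)$. The \emph{trace} $F_\pm(x)$ is the limit of $F$ at $x$ within $V_a^\pm(x)$. We shall use three known facts.

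\begin{itemize}
\item[(F1)] $\Sigma$ is uniformly rectifiable and $\nabla\one_{\Omega_+}=\nu\sigma$, where $\nu$ is the unit normal pointing into $\Omega_+$ \cite{DJ,HMT}.
\item[(F2)] Let $k(X)=X/(\omega_n|X|^{n+1})$, with $\omega_n$ the area of the unit sphere. If $h\in L^p(\Sigma)$, then $F(X)=\int k(X-y)h(y)\,d\sigma(y)$ satisfies $\|\mathcal NF\|_p\leq C\|h\|_p$ on both sides. Its traces exist a.e., and $F_+-F_-=h\nu$ \cite[Sec.~3]{HMT}.
\item[(F3)] There is $\Lambda\geq1$ such that $[\phi-\phi_\Delta]_{1,\Delta}\leq Cr[\ns\phi]_{1,\Lambda\Delta}$ for every Lipschitz function $\phi$ and every $\Delta=\Delta(x,r)$ \cite[Thm.~1.3]{TT}.
\end{itemize}

Here $\ns$ is the tangential gradient. For smooth $\phi$ it equals $(\nabla\phi)_T$, where $f_T=f-(f\cdot\nu)\nu$. Two of its properties follow on covering almost all of $\Sigma$ by countably many $C^1$ hypersurfaces. First, it is local: almost everywhere on a subset, it depends only on that subset and on the values of $\phi$ there. Second, the tangential gradients of the mollifications of a Lipschitz function $\phi$ converge weak-$*$ in $L^\infty$ to $\ns\phi$.

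Let $G^p$ be the closure in $L^p$ of the fields $\ns\phi$ with $\phi$ Lipschitz and compactly supported. Smooth $\phi$ give the same closure. A locally integrable tangent field is \emph{divergence free} if it is orthogonal to all these $\ns\phi$, and $D^p$ denotes the space of such fields in $L^p$. Among tangent fields, $D^p$ and $G^{p'}$ are annihilators of each other.

A function $h\geq0$, finite a.e., is a \emph{Haj{\l}asz gradient} of $u$ if, outside a null set,
\[
|u(x)-u(y)|\leq|x-y|\,(h(x)+h(y)).
\]
Then $u$ agrees a.e.\ on $\{h\leq\lambda\}$ with a $2\lambda$-Lipschitz function $u_\lambda$ on $\R^{n+1}$. Setting $\ns u=\ns u_\lambda$ on that set defines $\ns u$ a.e., and
\begin{equation}\label{trunc}
|\ns u|\leq2h,\qquad|\ns(u-u_\lambda)|\leq4h\one_{\{h>\lambda\}}.
\end{equation}
We write $u\in\dot W^p$ if $h$ can be taken in $L^p$. This space is stable under multiplication by compactly supported Lipschitz functions. On a Lipschitz graph it is the usual homogeneous Sobolev space.

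\begin{lemma}\label{sob}
If $u\in\dot W^p$, then $CM|\ns u|$ is a Haj{\l}asz gradient of $u$. After enlarging $\Lambda$, we also have
\begin{equation}\label{SP}
[u-u_\Delta]_{s,\Delta}\leq Cr[\ns u]_{m,\Lambda\Delta}\quad\text{if }1\leq m\leq s<\infty,\ \ \frac1m-\frac1s<\frac1n.
\end{equation}
Moreover $G^p=\{\ns u:u\in\dot W^p\}$, and $G^p\cap L^q\subset G^q$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
Fix a nonexceptional point $y_0$. For $\lambda\geq h(y_0)$ we have $|u-u_\lambda|\leq4|\cdot-y_0|\,h\one_{\{h>\lambda\}}$. Hence $u_\lambda\to u$ in $L^p_{\rm loc}$, and $\ns u_\lambda\to\ns u$ in $L^p$ by \eqref{trunc}. So $u$ satisfies the inequality in (F3). The first two assertions are standard consequences of this inequality and of (a), see \cite[Thms.~3.2 and 5.1]{HK}.

Let $\chi_R$ be a standard cutoff between $B(y_0,R)$ and $B(y_0,2R)$. By the preceding approximation, the gradients of $\chi_R(u-u_{\Delta(y_0,2R)})$ lie in $G^p$. They are bounded in $L^p$ by \eqref{SP}, so they converge weakly to $\ns u$. Thus $\ns u\in G^p$. Conversely, each $g\in G^p$ is the sum of an absolutely convergent series $\sum\ns\phi_j$, with $\phi_j$ Lipschitz and compactly supported. Put $h_j=CM|\ns\phi_j|$ and choose a nonexceptional $y_0$ with $\sum h_j(y_0)<\infty$. Then $u=\sum(\phi_j-\phi_j(y_0))$ has Haj{\l}asz gradient $\sum h_j\in L^p$, and \eqref{trunc} applied to the tails gives $\ns u=g$. The last assertion now follows from the first.
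\end{proof}

A field $F$ on $\Omega_\pm$ is a \emph{harmonic gradient of Hardy class} $p$ if $F=\nabla U$ with $U$ harmonic, $\mathcal NF\in L^p$, and $F$ has a trace a.e. In the exterior of a compact $\Sigma$ we also require $F\to0$ at infinity. Let $H^p_\pm$ be the space of traces of such fields. The next lemma holds for every $p$.

\begin{lemma}\label{bv}
There is a topological direct sum
\[
H^p_+\oplus H^p_-=\{f\in L^p(\Sigma,\R^{n+1}):f_T\in G^p\}.
\]
A harmonic gradient $F$ of Hardy class is determined by its trace $f$, and $\|\mathcal NF\|_p\leq C\|f\|_p$.
\end{lemma}

\begin{proof}
Let $F=\nabla U$ be of Hardy class on $\Omega_+$, say, with trace $f$. By (b), each $x\in\Sigma$ is a limit of points of $V^+_{2C_\Sigma}(x)$. If $X\in V^+_{2C_\Sigma}(x)$ and $Y\in V^+_{2C_\Sigma}(y)$, the curve given by (c) lies in $V_a^+(x)\cup V_a^+(y)$. Hence
\[
|U(X)-U(Y)|\leq C_\Sigma|X-Y|\,(\mathcal NF(x)+\mathcal NF(y)).
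\]
Taking $x=y$ shows that $U$ has a boundary limit $u(x)$ a.e. Then $C_\Sigma\mathcal NF$ is a Haj{\l}asz gradient of $u$. By the theorems of Egorov and Lusin, almost all of $\Sigma$ is covered by countably many compact sets on which $f$ is continuous and is attained uniformly as a trace. For $x,y$ in such a set, integration along the same curves gives $u(y)-u(x)=f(x)\cdot(y-x)+o(|y-x|)$. Therefore $f_T=\ns u\in G^p$.

Conversely, let $f\in L^p$ with $f_T\in G^p$. Writing $k$ for $k(X-y)$, set
\begin{equation}\label{cauchy}
\mathcal Cf(X)=\int_\Sigma\big((f\cdot\nu)k+(\nu\cdot k)f-(f\cdot k)\nu\big)\,d\sigma(y).
\end{equation}
This is the vector part of the Cauchy-Clifford integral. By (F2),
\begin{equation}\label{jump}
\|\mathcal N\mathcal Cf\|_p\leq C\|f\|_p,\qquad(\mathcal Cf)_+-(\mathcal Cf)_-=f.
\end{equation}
If $f$ is normal and compactly supported, $\mathcal Cf$ is the gradient of a single layer potential. If $f=\ns\phi$ with $\phi\in C_c^\infty$, then $(\mathcal Cf)_i=\sum_j\int k_j(\nu_j\partial_i-\nu_i\partial_j)\phi\,d\sigma$. By (F1) we may integrate the operators $\nu_j\partial_i-\nu_i\partial_j$ by parts. Since $\dv k=0$, this gives $\mathcal Cf=\nabla\int\phi\,\nu\cdot k\,d\sigma$, again a harmonic gradient. In general $\mathcal Cf$ is a locally uniform limit of sums of such fields, so it is a harmonic gradient on $\Omega_\pm$. Thus $f\in H^p_++H^p_-$.

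It remains to show that if $F$ is of Hardy class on both sides and has the same trace $f$ from both, then $F=0$. All the remaining assertions follow from this and \eqref{jump}. Put $d=\dist(\cdot,\Sigma)$. By Fubini's theorem and (a), for $\Phi$ continuous on $\Omega_\pm$ and $\eps<\diam\Sigma$,
\begin{equation}\label{strip}
\frac1\eps\int_{\Omega_\pm\cap\{\eps<d<2\eps\}}|\Phi|\leq C\int_\Sigma\ \sup_{V_a^\pm(x)\cap B(x,3\eps)}|\Phi|\ d\sigma(x).
\end{equation}
Summing over dyadic $\eps$ gives $\int_{B(x,R)}|F|\leq CR^{1+n/p'}\|\mathcal NF\|_p$ for $x\in\Sigma$ and $R<\diam\Sigma$. Let $\chi_\eps=\min(1,(d/\eps-1)_+)\one_{\Omega_\pm}$. The measures $\nabla\chi_\eps\,dX$ are locally bounded and tend weakly to $\pm\nu\sigma$. Given a test function $\psi$, apply \eqref{strip} to $\psi F_j-g$, where $g\in C_c(\R^{n+1})$ is close to $\psi f_j$ in $L^1(\sigma)$. We obtain $\int\psi F_j\nabla\chi_\eps\to\pm\int\psi f_j\nu\,d\sigma$. So the divergence and curl of $F\one_{\Omega_\pm}$ are $\pm(\nu\cdot f)\sigma$ and $\pm(\nu\wedge f)\sigma$. These cancel, hence $F$ is harmonic on $\R^{n+1}$. Its means over large balls tend to zero, so $F=0$.
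\end{proof}

We say that \emph{the Hardy-Hodge decomposition holds in $L^p(\Sigma)$} if
\begin{equation}\label{DS}
L^p(\Sigma,\R^{n+1})=H^p_+\oplus H^p_-\oplus D^p .
\end{equation}
The summands are closed, so such a sum is topological. Let $Q$ be the orthogonal projection of $L^2(\Sigma,\R^{n+1})$ onto $G^2$. We call $Q$ \emph{bounded on $L^p$} if $\|Qf\|_p\leq C\|f\|_p$ for $f\in L^2\cap L^p$. As $Q$ is selfadjoint, this property is the same for $p$ and $p'$.

\begin{coro}\label{red}
If $Q$ is bounded on $L^p$, then \eqref{DS} holds. The converse is true when $\Sigma$ is compact.
\end{coro}

\begin{proof}
By Lemma \ref{bv}, \eqref{DS} means that $G^p\oplus D^p$ is the space of all tangent $L^p$ fields. Let $Q_p$ be the continuous extension of $Q$. It maps into $G^p$ by Lemma \ref{sob}. By density, it fixes $G^p$ and $f_T-Q_pf\in D^p$. It vanishes on $D^p$ because its adjoint $Q_{p'}$ maps into $G^{p'}$. This proves the first claim. For the converse we may assume $p\geq2$, by passing to annihilators. Then $G^p\subset G^2$ and $D^p\subset D^2$, so the projection onto $G^p$ is a restriction of $Q$.
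\end{proof}

We call $u\in\dot W^2$ \emph{$\Sigma$-harmonic} in $\Delta$ if $\int\ns u\cdot\ns\phi\,d\sigma=0$ for all Lipschitz $\phi$ compactly supported in $\Delta$. By truncation, one may then test with any $\phi\in\dot W^2$ compactly supported in $\Delta$. The next two lemmas adapt arguments of \cite{CP,Sh} to our setting; see also \cite{CJKS}.

\begin{lemma}\label{good}
Given $2<p<q<\infty$ and $\kappa,C_0\geq1$, there is $\eps\in(0,1)$, depending only on these numbers and on $n,C_\Sigma$, with the following property. Suppose that for every $\Delta$ of radius less than $r_0$, and every $u$ that is $\Sigma$-harmonic in $\kappa\Delta$, there is a field $Y$ on $\Delta$ with
\begin{equation}\label{approx}
[Y]_{q,\Delta}\leq C_0[\ns u]_{2,\kappa\Delta},\qquad[\ns u-Y]_{2,\Delta}\leq\eps[\ns u]_{2,\kappa\Delta}.
\end{equation}
Here $r_0=\infty$ if $\Sigma$ is unbounded, and $0<r_0\leq\diam\Sigma$ otherwise. Then $Q$ is bounded on $L^p$.
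\end{lemma}

\begin{proof}
Let $f\in L^2\cap L^p$, $g=Qf$ and $O_\lambda=\{M|g|^2>\lambda\}$. Let $\lambda>\lambda_0=Cr_0^{-n}\|f\|_2^2$. By the weak type bound for $M$, the set $O_\lambda$ is a proper open subset of $\Sigma$, and the balls it contains have bounded radii, less than $r_0/10$. Vitali's lemma gives disjoint balls $\Delta_i\subset O_\lambda$ such that $2\Delta_i\not\subset O_\lambda$ and the $5\Delta_i$ cover $O_\lambda$. Fix $i$ and put $\Delta=10\Delta_i$. Then $[g]^2_{2,\kappa\Delta}\leq\lambda$. Also $M(|g|^2\one_\Delta)>N\lambda$ on $5\Delta_i\cap O_{N\lambda}$, if $N$ is large.

Suppose that $M|f|^2\leq\eps^2\lambda$ at some point of $5\Delta_i$. Write $g=Q(f\one_{\kappa\Delta})+\ns u$, so that $u$ is $\Sigma$-harmonic in $\kappa\Delta$. The first term has squared $L^2$ norm at most $C\eps^2\lambda\sigma(\Delta)$. Hence \eqref{approx} gives $[Y]^2_{q,\Delta}\leq C\lambda$ and $[g-Y]^2_{2,\Delta}\leq C\eps^2\lambda$. Using the weak type bounds for $M$ on $L^1$ and $L^{q/2}$, and summing over $i$, we get
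\[
\sigma(O_{N\lambda})\leq C\big(\eps^2N^{-1}+N^{-q/2}\big)\sigma(O_\lambda)+\sigma\{M|f|^2>\eps^2\lambda\}.
\]
Choose $N$, and then $\eps$, so that the coefficient of $\sigma(O_\lambda)$ is at most $N^{-p/2}/2$. The integral $I(T)=\int_0^T\lambda^{p/2-1}\sigma(O_\lambda)\,d\lambda$ is finite, because $\sigma(O_\lambda)\leq C\|f\|_2^2/\lambda$. It satisfies $I(T)\leq I(NT)\leq I(T)/2+C\|f\|_p^p$. Here the range $\lambda\leq\lambda_0$, which is present only for compact $\Sigma$, contributes $C\lambda_0^{p/2}\sigma(\Sigma)\leq C(r_0,\Sigma)\|f\|_p^p$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{RH}
For $2<p<\infty$, the projection $Q$ is bounded on $L^p$ if and only if
\begin{equation}\tag{RH$_p$}
[\ns u]_{p,\Delta}\leq C[\ns u]_{2,2\Delta}\quad\text{whenever $u$ is $\Sigma$-harmonic in $2\Delta$}.
\end{equation}
The constant here is controlled by $n,p,C_\Sigma$ and the norm of $Q$. These $p$ form an open interval $(2,p_\Sigma)$, where $2<p_\Sigma\leq\infty$. Moreover, {\rm(RH$_s$)} holds with an exponent $s>2$ and a constant that depend only on $n,C_\Sigma$.
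\end{lemma}

\begin{proof}
By covering $\Delta$ with smaller balls, we may replace $2\Delta$ in (RH$_p$) by any fixed larger dilate. Let $\chi$ be a standard cutoff between $\Delta$ and $2\Delta$, and normalize $u_{2\Delta}=0$. Testing with $\chi^2u$ and using \eqref{SP} gives $[\ns u]_{2,\Delta}\leq C[\ns u]_{m,2\Lambda\Delta}$ with $m=2n/(n+1)<2$. Gehring's lemma in doubling spaces \cite{ZG} states that a reverse H\"older inequality of this kind, valid on all balls well inside an open set, persists when the exponent on the left is slightly increased. This gives (RH$_s$) for some $s>2$. It also shows that (RH$_p$) implies (RH$_q$) for some $q>p$. In that case $Q$ is bounded on $L^p$, by Lemma \ref{good} with $Y=\ns u$.

Conversely, let $Q$ be bounded on $L^p$, and let $2\leq m\leq s\leq p$ with $1/m-1/s<1/n$. Take a bounded, compactly supported field $h$ and write $Qh=\ns\psi$ with $\psi_{2\Delta}=0$. By duality and interpolation, $\|\ns\psi\|_{s'}\leq C\|h\|_{s'}$. Testing the equation for $u$ with $\chi\psi$, we find
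\[
\int\ns(\chi u)\cdot h=\int\ns(\chi u)\cdot\ns\psi=\int(u\ns\psi-\psi\ns u)\cdot\ns\chi .
\]
Apply \eqref{SP} to $u$ with exponents $m\leq s$, and to $\psi$ with exponents $s'\leq m'$. The right side is then at most $Cr^{n/s}[\ns u]_{m,2\Lambda\Delta}\|h\|_{s'}$, where $r$ is the radius of $\Delta$. Thus $[\ns u]_{s,\Delta}\leq C[\ns u]_{m,2\Lambda\Delta}$. Finitely many such steps lead from $2$ to $p$.
\end{proof}

\section{Hardy-Hodge Decomposition of Vector Fields in $L^p(\Sigma)$}\label{sHH}

For $0<t<1$ and $\delta\geq0$, we call a chord-arc hypersurface \emph{$(t,\delta)$-transversal} if
\begin{equation}\label{trans}
\min_{|e|=1}\ \frac1{\sigma(\Delta)}\int_\Delta(t-\nu\cdot e)_+\,d\sigma\leq\delta
\end{equation}
for all surface balls $\Delta$. When $\Sigma$ is compact, we only require this for all sufficiently small radii. If $t=(1+L^2)^{-1/2}$, then $L$-Lipschitz graphs are $(t,0)$-transversal, and so are compact connected hypersurfaces that are locally such graphs.

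\begin{theorem}\label{main}
Let $n\geq2$, $0<t<1$ and $1<p<\infty$.
\begin{itemize}
\item[\rm(i)] If $|1-2/p|<t$, there is $\delta=\delta(n,p,t,C_\Sigma)>0$ such that the topological direct sum
\[
L^p(\Sigma,\R^{n+1})=H^p_+\oplus H^p_-\oplus D^p
\]
holds on every $(t,\delta)$-transversal chord-arc hypersurface $\Sigma$.
\item[\rm(ii)] There are a graph $\Sigma_1$ with Lipschitz constant $\sqrt{t^{-2}-1}$ and a compact $(t,0)$-transversal Lipschitz hypersurface $\Sigma_2$, both independent of $p$, on which $H^p_++H^p_-+D^p\neq L^p$ whenever $|1-2/p|\geq t$.
\item[\rm(iii)] On an arbitrary chord-arc hypersurface, the decomposition holds for $|p-2|<c(n,C_\Sigma)$, where $c(n,C_\Sigma)>0$. For $p=2$ one has $\|f\|_2^2=\|f^++f^-\|_2^2+\|f^0\|_2^2$.
\end{itemize}
\end{theorem}

Part (iii) follows from Lemmas \ref{bv} and \ref{RH} and Corollary \ref{red}. For (i) we need three lemmas. The first is the inequality for the Burkholder-\v Sver\'ak integrand mentioned in the introduction; see \cite{A+} for $n=2$.

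\begin{lemma}\label{flat}
Let $E,J\in L^2(\R^n,\R^n)$, with $E$ curl free and $J$ divergence free. Put $s=|E-J|+|E+J|$ and $s_\lambda=\min(s,\lambda)$. Then
\begin{equation}\label{key}
\int s_\lambda^2\,dx\leq2\int|E-J|\,s_\lambda\,dx,\qquad\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Let $f=E-J$. Then $E+J=Sf$, where $S$ is the isometry of $L^2$ with symbol $2\xi\xi^T/|\xi|^2-I$. The function $\Phi=2|f|s_1-s_1^2$ equals $|f|^2-|Sf|^2$ where $s\leq1$, and $2|f|-1$ elsewhere. The first expression minus the second is $(1-|f|)^2-|Sf|^2$. Hence
\begin{equation}\label{point}
\Phi\geq2|f|-1\ \text{ everywhere},\qquad\Phi\geq|f|^2-|Sf|^2\ \text{ where }|f|\leq1.
\end{equation}

For $\eps>0$, let $u\in(W^{1,2}\cap L^1)(\R^n,\R^n)$ minimize the convex coercive functional
\[
\int\Big(\frac12|\nabla u|^2+\frac\eps2|u|^2+|u|-f\cdot u\Big).
\]
Put $O=\{u\neq0\}$ and $\ell(v)=\int(f\cdot v-\nabla u:\nabla v-\eps u\cdot v)$. Minimality gives $\ell(v)\leq\|v\|_1$ and $\ell(u)=\|u\|_1$. So $\ell$ is represented by a field $\mu$ with $|\mu|\leq1$ and $\mu=u/|u|$ on $O$. With $m=\mu+\eps u$ we have $-\dv\nabla u=f-m$. Thus $u\in W^{2,2}_{\rm loc}$, and its second derivatives vanish a.e.\ off $O$. In particular, $f=m$ and $|f|\leq1$ off $O$. On $O$ we have $|m|=1+\eps|u|$.

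Test with $v=u/(|u|^2+\tau^2)^{1/2}$, $\tau>0$. Since $\nabla u:\nabla v\geq0$ and $|v|\leq1$,
\[
\int|v|\leq\int|m||v|\leq\int|f||v|\leq\|f\|_2\Big(\int|v|\Big)^{1/2}.
\]
Letting $\tau\to0$ gives $|O|<\infty$ and $\int_O|m|\leq\int_O|f|$. Hence $m\in L^2$ and $u\in W^{2,2}$. The field $S(f-m)=\dv\nabla u-2\nabla\dv u$ vanishes a.e.\ off $O$. As $\|Sm\|_2=\|m\|_2$, it follows that
\[
\int_{\R^n\setminus O}(|f|^2-|Sf|^2)=\int_O(|Sm|^2-|m|^2)\geq-\int_O|m|^2.
\]
Together with \eqref{point}, this gives $\int\Phi\geq\int_O(2|m|-1-|m|^2)=-\eps^2\|u\|_2^2$. Finally, $\ell(u)\geq0$ and Plancherel's theorem yield
\[
\eps^2\|u\|_2^2\leq\int\frac{\eps}{\eps+|\xi|^2}|\hat f(\xi)|^2\,d\xi,
\]
which tends to $0$ with $\eps$. Therefore $\int\Phi\geq0$.
\end{proof}

\begin{lemma}\label{graph}
Let $\Sigma$ be an $L$-Lipschitz graph, $L>0$, and put
\begin{equation}\label{ppm}
t=(1+L^2)^{-1/2},\qquad p_-=\frac2{1+t},\qquad p_+=\frac2{1-t}.
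\end{equation}
Then $\|Qf\|_{p_\pm,\infty}\leq C\|f\|_{p_\pm,1}$ for bounded, compactly supported $f$, and $Q$ is bounded on $L^p$ for $p_-<p<p_+$. The bounds depend on $\Sigma$ only through $L$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the graph of $\varphi$, and $W=(1+|\nabla\varphi|^2)^{1/2}$. We may assume that $f$ is tangent. For a tangent field $f$, let $\tilde f$ be $W$ times its horizontal part, viewed as a field on $\R^n$. Then $|f|\leq|\tilde f|\leq|f|/t$ and $\int f\cdot\ns\phi\,d\sigma=\int\tilde f\cdot\nabla\phi\,dx$, where $\phi$ is also viewed as a function on $\R^n$. The field corresponding to $\ns\phi$ is $A\nabla\phi$, where
\[
A=W\,(I+\nabla\varphi\,\nabla\varphi^T)^{-1}.
\]
So $\widetilde{Qf}=AE=J+\tilde f$, with $E,J$ as in Lemma \ref{flat}. The symmetric matrix $A$ has eigenvalues $W$ and $1/W$, which lie in $[t,1/t]$. Hence $|E-AE|\leq c|E+AE|$ with $c=(1-t)/(1+t)$, and so $|E-J|\leq c|E+J|+(1+c)|\tilde f|$. Writing $q=p_-$, we have $c/(1+c)=1-1/q$. The last inequality thus reads
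\begin{equation}\label{ell}
|E-J|\leq(1-1/q)\,s+|\tilde f|.
\end{equation}

Let $\Psi(\lambda)=\int(ss_\lambda-s_\lambda^2/2)$. Then $\Psi'(\lambda)=\int(s-\lambda)_+$, and
\[
\int s_\lambda^2=2\Psi-2\lambda\Psi',\qquad\int ss_\lambda=2\Psi-\lambda\Psi'.
\]
Inserting \eqref{ell} in \eqref{key} gives $(2-q)\Psi-\lambda\Psi'\leq q\int|\tilde f|s_\lambda$, that is,
\begin{equation}\label{ode}
-\big(\lambda^{q-2}\Psi\big)'\leq q\lambda^{q-3}\int|\tilde f|s_\lambda .
\end{equation}
We have $\lambda^2|\{s>\lambda\}|\leq2\Psi(\lambda)\leq\|s\|_2^2$ and $1<q<2$. Integrating \eqref{ode} from $\lambda$ to $\infty$ therefore gives
\[
\sup_{\lambda>0}\lambda^q|\{s>\lambda\}|\leq\frac{2q}{(q-1)(2-q)}\int|\tilde f|s^{q-1}.
\]
The right side is finite, and it is at most $C\|f\|_{q,1}\|s\|_{q,\infty}^{q-1}$. Since $|Qf|\leq s/t$, this proves the bound at $p_-$. The bound at $p_+=p_-'$ follows by duality. The rest is the Marcinkiewicz theorem for restricted weak type \cite[Ch.~V]{SW}.
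\end{proof}

\begin{lemma}\label{pieces}
Let $\Sigma$ be a chord-arc hypersurface, $(1+L^2)^{-1/2}<t<1$ and $\eta>0$. There is $\delta=\delta(n,C_\Sigma,L,t,\eta)>0$ with the following property. If \eqref{trans} holds on $\Delta(x,(10L+20)r)$, and the radius of this ball is less than $\diam\Sigma$, then some rotated $L$-Lipschitz graph $\Gamma$ satisfies
\[
\mathcal H^n\big(B(x,r)\cap((\Sigma\setminus\Gamma)\cup(\Gamma\setminus\Sigma))\big)\leq\eta r^n .
\]
\end{lemma}

\begin{proof}
Normalize so that $x=0$, $r=1$ and $e=e_{n+1}$, and write $z=(z',z_{n+1})$. Put $R=2L+4$ and
\[
b=(t-\nu\cdot e)_+\one_{\Delta(0,5R)},\qquad S=\{y\in\Delta(0,R):Mb(y)\leq\sqrt\delta\}.
\]
Then $\sigma(\Delta(0,R)\setminus S)\leq C\sqrt\delta$. We claim that, for small $\delta$,
\begin{equation}\label{cone}
y\in S,\quad|z|<R,\quad\pm(z-y)\cdot e>L|z'-y'|\quad\Longrightarrow\quad z\in\Omega_\pm .
\end{equation}
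By symmetry it suffices to treat the upper sign. Suppose that $z\in\overline{\Omega_-}$, and let $\rho=|z-y|$. Fix $0<L_1<L$ with $t_1=(1+L_1^2)^{-1/2}<t$. For small $\tau>0$, condition (b) provides balls
\[
B(Y,c\rho)\subset\Omega_+\cap B(y,\tau\rho),\qquad B(Z,c\rho)\subset\Omega_-\cap B(z,\tau\rho),
\]
with $c=\tau/(2C_\Sigma)$. Fix $\tau=\tau(L,L_1)<1/2$ so small that $w=(Z-Y)/|Z-Y|$ must satisfy $w\cdot e\geq L_1|w'|$. Along each segment parallel to $w$ from the first ball to the second, $\one_{\Omega_+}$ drops from $1$ to $0$. Mollifying and using (F1), we get $\int_{\Delta(y,2\rho)}(-\nu\cdot w)_+\,d\sigma\geq c'\rho^n$. On the other hand, $\nu\cdot e\geq t_1$ implies $|\nu'|\leq L_1\nu\cdot e$, and hence $\nu\cdot w\geq0$. So $b\geq t-t_1$ on a subset of $\Delta(y,2\rho)$ of measure at least $c'\rho^n$. For small $\delta$ this contradicts $y\in S$, and \eqref{cone} is proved.

By \eqref{cone} and Lipschitz extension, $S$ lies on an $L$-Lipschitz graph $\Gamma$. This controls $\Sigma\setminus\Gamma$. For small $\delta$ there is a point $y\in S\cap B(0,1)$. If $z\in B(0,1)\cap\Gamma\setminus\Sigma$, then $(z',\pm(2L+2))\in\Omega_\pm$ by \eqref{cone}. The segment between these two points meets $\Delta(0,R)$. It does not meet $S$, since its only point on $\Gamma$ is $z$. So the vertical projection of $B(0,1)\cap\Gamma\setminus\Sigma$ is contained in that of $\Delta(0,R)\setminus S$. Hence $\mathcal H^n(B(0,1)\cap\Gamma\setminus\Sigma)\leq C\sqrt\delta$.
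\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Corollary \ref{red} and duality, it suffices to verify the hypothesis of Lemma \ref{good} when $p>2$. Choose $q>p$ and $L$ with $1-2/q<(1+L^2)^{-1/2}<t$. By Lemmas \ref{graph} and \ref{RH}, all $L$-Lipschitz graphs satisfy (RH$_q$) with the same constant, and $\Sigma$ satisfies (RH$_s$) for some $s>2$. Put $R=6L+8$ and $\kappa=4\Lambda R$. Let $\lambda\geq1$ be a large parameter. The constants below do not depend on $\lambda$.

Take a ball $\Delta$, small if $\Sigma$ is compact, and rescale so that $\Delta=\Delta(0,1)$. If $\delta$ is small in terms of $\lambda$, Lemma \ref{pieces} gives, after a rotation, an $L$-Lipschitz graph $\Gamma$ with
\begin{equation}\label{close}
\mathcal H^n\big(B(0,R)\cap((\Sigma\setminus\Gamma)\cup(\Gamma\setminus\Sigma))\big)\leq\lambda^{-4}.
\end{equation}
For large $\lambda$ there is a point $y\in\Gamma\cap\Delta$. Hence the part $\Gamma_0$ of $\Gamma$ over $B'=\{|z'|<5\}$ lies in $\{|z_{n+1}|<6L+1\}$.

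Let $u$ be $\Sigma$-harmonic in $\kappa\Delta$, with $[\ns u]_{2,\kappa\Delta}=1$. Let $\chi$ be a cutoff between $B(0,R)$ and $B(0,2R)$, and $w=\chi(u-u_{2R\Delta})$. By (RH$_s$) and \eqref{SP}, $\|\ns w\|_2+\|\ns w\|_s\leq C$. Let $w_\lambda$ be the truncation of $w$ associated with the Haj{\l}asz gradient $CM|\ns w|$. Then \eqref{trunc} and \eqref{close} give
\begin{equation}\label{wl}
\|\ns(w-w_\lambda)\|_{L^2(\Sigma)}\leq C\lambda^{1-s/2},\qquad\|\ngr w_\lambda\|_{L^2(\Gamma_0)}\leq C.
\end{equation}
Let $\psi\in W_0^{1,2}(\Gamma_0)$ be such that $\ngr(w_\lambda-\psi)$ is orthogonal to the gradients of all functions in $W_0^{1,2}(\Gamma_0)$. Then $\|\ngr\psi\|_2\leq C$, and $v=\chi w_\lambda-\psi$ is $\Gamma$-harmonic in $\Gamma\cap B(y,4)$. Define $Y=\ngr v$ on $\Delta\cap\Gamma$ and $Y=0$ on $\Delta\setminus\Gamma$. Since $\Delta\subset B(y,2)$, the inequality (RH$_q$) on $\Gamma$ gives $[Y]_{q,\Delta}\leq C_0$, with $C_0$ independent of $\lambda$. Moreover,
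\begin{equation}\label{err}
\|\ns u-Y\|_{L^2(\Delta)}\leq C\lambda^{1-s/2}+C\lambda^{-1}+\|\ngr\psi\|_2 .
\end{equation}

To estimate the last term we move $\psi$ to $\Sigma$. View $\psi$ as a function on $\R^n$ that vanishes off $B'$, and let $h=CM|\nabla\psi|$. Then $h$ is a Haj{\l}asz gradient of $\psi$, and the pointwise Hardy inequality in a ball gives $|\psi|\leq h\dist(\cdot,\R^n\setminus B')$. So $\psi$ is $2\lambda^2$-Lipschitz on $\{h\leq\lambda^2\}\cup(\R^n\setminus B')$, apart from a null set. Extend it from there to $\R^n$. Multiply the extension by a cutoff in $z_{n+1}$ which is $1$ for $|z_{n+1}|\leq6L+1$ and $0$ for $|z_{n+1}|\geq6L+2$. We obtain a $C\lambda^2$-Lipschitz function $\theta$, compactly supported in $B(0,R)$. By the bound in \eqref{trunc}, and by \eqref{close},
\[
\|\ngr(\psi-\theta)\|_{L^1(\Gamma)}\leq C\lambda^{-2},\qquad\|\ngr\theta\|_{L^2(\Gamma)}+\|\ns\theta\|_{L^2(\Sigma)}\leq C .
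\]
Since $u$ is $\Sigma$-harmonic, $\int_\Sigma\ns w\cdot\ns\theta=0$. Using \eqref{close} and \eqref{wl} once more,
\begin{align*}
\|\ngr\psi\|_2^2=\int_\Gamma\ngr w_\lambda\cdot\ngr\psi
&\leq\frac C\lambda+\int_\Gamma\ngr w_\lambda\cdot\ngr\theta\\
&\leq\frac C\lambda+\int_\Sigma\ns(w_\lambda-w)\cdot\ns\theta\leq\frac C\lambda+C\lambda^{1-s/2}.
\end{align*}
Thus the right side of \eqref{err} tends to $0$ as $\lambda\to\infty$. Take $\eps$ from Lemma \ref{good}, then choose $\lambda$ so that \eqref{approx} holds, and finally choose $\delta$.
\end{proof}

We prove (ii) in a stronger form, which will be used in Section \ref{var}. A decomposition \eqref{dec} is \emph{of class $L^{p,s}$} if $f^0$ and the maximal functions of the two harmonic gradients belong to $L^{p,s}$ instead of $L^p$. Part (ii) is the case $r=s=p$ of the following lemma.

\begin{lemma}\label{sharp}
Let $0<t<1$ and $L=\sqrt{t^{-2}-1}$. There are an $L$-Lipschitz graph $\Sigma_1$, flat outside a compact set, and a compact $(t,0)$-transversal Lipschitz hypersurface $\Sigma_2$, on each of which the following holds. If $|1-2/p|\geq t$, $r,s\in[1,\infty]$ and $(r,s)\neq(1,\infty)$, then some $f\in L^{p,r}$ has no decomposition of class $L^{p,s}$.
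\end{lemma}

\begin{proof}
\emph{Pleated cones.} For a $2\pi$-periodic Lipschitz function $g$, the function $|x|g(\arg x)$ on $\R^2$ has squared gradient $g^2+g'^2$. Its graph is a cone, which meets the unit sphere in a curve of length
\[
\int_0^{2\pi}\frac{\sqrt{1+g^2+g'^2}}{1+g^2}.
\]
Take $g=L'\dist(\cdot,2\pi\mathbb Z/N)$ with $L'<L$. For large $N$ the graph is $L$-Lipschitz, and the length tends to $2\pi\sqrt{1+L'^2}$ as $N\to\infty$. Now multiply $g$ by a suitable factor in $[0,1]$. For every $\alpha\in(t,1)$ we obtain in this way an $L$-Lipschitz function $\varphi_\alpha$, homogeneous of degree one, for which the length is $2\pi/\alpha$.

Regard $\varphi_\alpha$ as a function on $\R^n$, independent of the last $n-2$ variables. Choose a dense sequence $(\alpha_j)$ in $(t,1)$, and disjoint balls $B(x_j,2\ell_j)$ in the unit ball of $\R^n$. On the $j$-th ball, let $\varphi(x)$ be $\varphi_{\alpha_j}(x-x_j)$ truncated at the levels $\pm L(2\ell_j-|x-x_j|)$. Elsewhere let $\varphi=0$. Then $\varphi$ is $L$-Lipschitz, and no truncation occurs on $B(x_j,\ell_j)$. Let $\Sigma_1$ be its graph. To get $\Sigma_2$, take a large smooth convex hypersurface containing the disc $B(0,2)\times\{0\}$, and replace that disc by the part of $\Sigma_1$ over it.

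\emph{Test fields.} Let $q=p'$. We construct pairs $E,J$, where $E$ is the gradient of a compactly supported Lipschitz function and $J$ is bounded, compactly supported and divergence free, for which
\begin{equation}\label{ratio}
\|E\|_{q,r'}\big/\|E-J\|_{q,s'}\quad\text{is arbitrarily large}.
\end{equation}
First work on the two-dimensional cone with parameter $\alpha$. Let $\rho$ be the distance to the vertex, and let $\vartheta$, taken modulo $2\pi/\alpha$, be arclength on the spherical curve. The metric is $d\rho^2+\rho^2d\vartheta^2$, with orthonormal frame $e_\rho,e_\vartheta$. For $\varsigma=\pm1$ and a Lipschitz function $m(\rho)$ with compact support in $(0,\infty)$, set
\begin{equation}\label{EJ}
\begin{aligned}
E&=m'\cos(\alpha\vartheta)\,e_\rho-\frac{\alpha m}\rho\sin(\alpha\vartheta)\,e_\vartheta,\\
\varsigma J&=\frac{\alpha m}\rho\cos(\alpha\vartheta)\,e_\rho-m'\sin(\alpha\vartheta)\,e_\vartheta .
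\end{aligned}
\end{equation}
Then $E$ is the gradient of $m\cos(\alpha\vartheta)$. The field $J$ is divergence free, being a rotated gradient of $m\sin(\alpha\vartheta)$. Also $|E-J|=|m'-\varsigma\alpha m/\rho|$.

Put $\beta=1-2/q$, so that $t\leq|\beta|<1$, and let $\varsigma$ be the sign of $\beta$. Given $T\geq1$, choose $\alpha=\alpha_j$ with $|\beta-\varsigma\alpha|\leq1/T$. Let $m=\rho^\beta\eta(\log\rho)$, where $0\leq\eta\leq1$, $\eta\geq1/2$ on $[-T,T]$ and $\eta=0$ off $[-2T,2T]$. Then
\[
|E|\geq t\rho^{-2/q}\eta(\log\rho)\,|\sin\alpha\vartheta|,\qquad|E-J|\leq\rho^{-2/q}\big(|\eta'|+\eta/T\big)(\log\rho).
\]
If $I$ is an interval with $|I|\geq1$, the $L^{q,b}$ norm of $\rho^{-2/q}\one_I(\log\rho)$ is comparable to $|I|^{1/b}$. The same is true after restriction to $\{|\sin\alpha\vartheta|\geq1/2\}$. Hence $\|E\|_{q,r'}\geq cT^{1/r'}$. If $r>1$, take $\eta(\tau)=\min(1,(T+1-|\tau|)_+)$, which gives $\|E-J\|_{q,s'}\leq C$. If $s<\infty$, take $\eta(\tau)=(1-|\tau|/(2T))_+$, which gives $\|E-J\|_{q,s'}\leq CT^{-1/s}$. In either case \eqref{ratio} follows as $T\to\infty$.

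When $n>2$, take a fixed cutoff $\zeta$ on $\R^{n-2}$, and multiply both $m\cos(\alpha\vartheta)$ and $J$ by $\zeta(\cdot/R)$. The new $J$ is divergence free on the product of the cone with $\R^{n-2}$. The Lorentz norms are multiplied by $R^{(n-2)/q}$, up to fixed constants, and the extra term in $E$ has norm $O(R^{(n-2)/q-1})$. So \eqref{ratio} persists for large $R$. The ratio is invariant under dilations. We may therefore place the pair over $B(x_j,\ell_j)$, on $\Sigma_1$ or $\Sigma_2$.

\emph{Conclusion.} Choose such pairs with $\|E_i-J_i\|_{q,s'}=1$ and $\|E_i\|_{q,r'}\to\infty$. Suppose that $f$ has a decomposition of class $L^{p,s}$. Then $\int f^0\cdot E_i=0$. The first paragraph of the proof of Lemma \ref{bv} shows that $f^\pm_T=\ns u^\pm$, where $u^\pm$ has a locally integrable Haj{\l}asz gradient. By \eqref{trunc}, $\int f^\pm\cdot J_i=0$. Hence
\[
\Big|\int f\cdot E_i\Big|=\Big|\int(f^++f^-)\cdot(E_i-J_i)\Big|\leq C\|f^++f^-\|_{p,s}.
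\]
If every $f\in L^{p,r}$ had such a decomposition, the Banach-Steinhaus theorem would make $\|E_i\|_{q,r'}$ bounded. This contradiction completes the proof of the lemma and of Theorem \ref{main}.
\end{proof}

We record some consequences.
\begin{itemize}
\item Condition \eqref{range} is necessary and sufficient for \eqref{DS} to hold on all $L$-Lipschitz graphs. For $L>0$, the same is true of compact connected hypersurfaces that are locally $L$-Lipschitz graphs.
\item The left side of \eqref{trans} is at most $1-|\nu_\Delta|\leq[\nu-\nu_\Delta]_{1,\Delta}$. So \eqref{DS} holds for a given $p$ when $\nu$ has small enough BMO norm. It holds for all $p$ when $\Sigma$ is compact and $\nu\in{\rm VMO}$. Such hypersurfaces need not be graphs locally.
\item The components are explicit. With $g=(f\cdot\nu)\nu+Q_pf$ and $\mathcal C$ as in \eqref{cauchy}, they are $f^\pm=\pm(\mathcal Cg)_\pm$ and $f^0=f-g$.
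\end{itemize}

\section{Variations}\label{var}

At the critical exponents, exactly one statement survives in the Lorentz scale.

\begin{theorem}\label{endpoint}
Let $L>0$, let $p$ be one of the exponents $p_\pm$ in \eqref{ppm}, and let $r,s\in[1,\infty]$. Every $L^{p,r}$ field on every $L$-Lipschitz graph has a decomposition of class $L^{p,s}$ if and only if $r=1$ and $s=\infty$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{sharp}. Conversely, approximate $f$ in $L^{p,1}$ by bounded, compactly supported fields $f_j$. By Lemma \ref{graph}, the fields $g_j=(f_j\cdot\nu)\nu+Qf_j$ converge in $L^{p,\infty}$ to some $g$. The field $f^0=f-g$ is tangent and divergence free. The space $L^{p,\infty}$ embeds in $L^{p_0}+L^{p_1}$ for $1<p_0<p<p_1<\infty$. So the harmonic gradients $\mathcal Cg_j$ converge locally uniformly to $\mathcal Cg$, and the jump relation in \eqref{jump} holds for $g$. Finally, $\mathcal N\mathcal Cg\in L^{p,\infty}$ by interpolation.
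\end{proof}

Theorem \ref{main} is sharp for a class of hypersurfaces, but a particular one may do better. In the compact case its range can be described exactly.

\begin{theorem}\label{compact}
Let $\Sigma$ be a compact chord-arc hypersurface, and let $p_\Sigma\in(2,\infty]$ be the supremum of the $q$ for which {\rm(RH$_q$)} holds. Then \eqref{DS} holds if and only if $\max(p,p')<p_\Sigma$. In particular:
\begin{itemize}
\item[\rm(i)] on the boundary of a convex body, \eqref{DS} holds for all $p$;
\item[\rm(ii)] on a compact connected polyhedral Lipschitz surface in $\R^3$, \eqref{DS} holds if and only if $|1-2/p|<2\pi/\Theta$, where $\Theta$ is the largest sum of face angles at a vertex.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion combines Corollary \ref{red} and Lemma \ref{RH}. In the rest of the proof we may assume $p>2$.

(i) Approximate the body by smooth convex bodies, and parametrize all the boundaries radially over the unit sphere. The induced metrics are uniformly comparable. They converge a.e.\ to the metric of $\Sigma$, because gradients of convergent convex functions converge wherever the limit is differentiable. The smooth metrics have nonnegative Ricci curvature. By Bakry's theorem \cite{Ba}, their Riesz transforms $\mathcal R_j$ are bounded on $L^p$ and $L^{p'}$, with constants depending only on $p$. So the projections $\mathcal R_j\mathcal R_j^*$ onto exact $1$-forms are uniformly bounded on $L^p$. Apply them to a fixed bounded form and take a weak limit in $L^p$. Since the metrics converge boundedly a.e., this limit is the projection of the form for the metric of $\Sigma$. Hence $Q$ is bounded on $L^p$.

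(ii) The intrinsic and Euclidean distances on $\Sigma$ are comparable. Near a vertex with angle sum $2\pi/\alpha$, the metric is $d\rho^2+\rho^2d\vartheta^2$, with $\vartheta$ taken modulo $2\pi/\alpha$. A $\Sigma$-harmonic function on $\{\rho<2r\}$ has finite energy, so it has an expansion
\[
u=a_0+\sum_{j\geq1}\rho^{j\alpha}(a_j\cos j\alpha\vartheta+b_j\sin j\alpha\vartheta).
\]
For $\rho<r$, it follows that $|\ns u|$ is at most $C(\rho/r)^{\alpha-1}$ times its quadratic mean on $\{\rho<2r\}$. A small surface ball either lies well inside an intrinsically flat disc, or lies in a ball of comparable radius centered at a vertex. So (RH$_p$) holds if $p(1-\alpha)<2$ at every vertex. If $p(1-\alpha)\geq2$ at some vertex, the gradient of $\rho^\alpha\cos\alpha\vartheta$ is not in $L^p$ near it, and (RH$_p$) fails.
\end{proof}

\section{Uniqueness issues for surface potentials}\label{sis}

A field $f\in L^p(\Sigma,\R^{n+1})$ generates the potential
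\[
P_f(X)=\int_\Sigma k(X-y)\cdot f(y)\,d\sigma(y),\qquad X\notin\Sigma .
\]
For $n=2$ this is the scalar potential of a magnetization carried by $\Sigma$. Call $f$ \emph{silent} if $P_f$ vanishes on both sides. The silent fields are known to form the space $D^p$ on a hyperplane \cite{BHLSW,BDQ}, and for $p=2$ on a compact Lipschitz hypersurface \cite{BGK}. In those cases the potential determines a source in $H^p_+\oplus H^p_-$. We show that the first fact is general, while the second has a threshold.

\begin{theorem}
{\rm(i)} On any chord-arc hypersurface and for any $1<p<\infty$, a field $f\in L^p$ is silent if and only if $f\in D^p$. Thus \eqref{DS} says that each $L^p$ source has the same potential as exactly one member of $H^p_+\oplus H^p_-$.

{\rm(ii)} Let $L>0$ and $1<p\leq2$. The map $f\mapsto P_f$ is injective on $H^p_+\oplus H^p_-$ for every $L$-Lipschitz graph if and only if $p\geq p_-$, with $p_-$ as in \eqref{ppm}.
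\end{theorem}

\begin{proof}
(i) By (F2), the jump of $P_f$ across $\Sigma$ is $f\cdot\nu$. By Fubini's theorem, $\int P_f\dv\nabla\phi\,dX=-\int f\cdot\nabla\phi\,d\sigma$ for $\phi\in C_c^\infty(\R^{n+1})$. So a silent field is tangent and divergence free. Conversely, $k(X-\cdot)$ is a multiple of the gradient of $|X-\cdot|^{1-n}$. Cutting this function off at infinity shows that $k(X-\cdot)_T\in G^{p'}$. Hence every member of $D^p$ is silent.

(ii) By (i) and Lemma \ref{bv}, injectivity means that $G^p\cap D^p=\{0\}$. For $p_-<p\leq2$ this follows from Theorem \ref{main}.

Let $p=p_-$ and $g\in G^p\cap D^p$. In the notation of Lemma \ref{graph} we have $\tilde g=AE=J$, where $E,J\in L^p$ are curl free and divergence free respectively. So $E+J=S(E-J)$, with $S$ as in Lemma \ref{flat}. Inequality \eqref{key} extends to this case by density, because $S$ is bounded on $L^p$ and both integrands are at most $\lambda^{2-p}s^p$. Thus \eqref{ode} holds with right side zero, and $\lambda^{p-2}\Psi(\lambda)$ is nondecreasing. It tends to $0$ at infinity by dominated convergence. Hence $s=0$ and $g=0$.

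Finally let $p<p_-$. On $\Sigma_1$, choose a cone with $\alpha=\alpha_j<2/p-1$. Use \eqref{EJ} with $\varsigma=-1$ and with a function $m$, smooth on $(0,\infty)$, that equals $\rho^{-\alpha}$ near $0$ and vanishes for $\rho>\ell_j/2$. If $n>2$, insert as before a cutoff in the other variables, supported in the ball of radius $\ell_j/2$. Since $p(1+\alpha)<2$, cutting $m$ off near $0$ and passing to the limit shows that $E\in G^p$ and $J\in D^p$. We have $E\notin L^2$. On the other hand, $h=E-J$ has compact support and is $O(\rho^{-\alpha})$, so $h\in L^2$. Outside a ball, $Qh$ is the square integrable gradient of an ordinary harmonic function. Its flux through large spheres is zero, because $h-Qh$ is divergence free. Therefore $Qh=O(|x|^{-n})$ at infinity, and $Qh\in G^2\cap L^p\subset G^p$. The field
\[
E-Qh=J+(h-Qh)
\]
belongs to $G^p\cap D^p$. It is not zero, since it is not in $L^2$.
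\end{proof}

\end{document}
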